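\documentclass[11pt,fleqn,a4paper]{amsart}
\usepackage{a4wide}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{propo}{Proposition}
\newtheorem*{propstar}{Proposition}

\begin{document}

\keywords{Surface singularity, universal abelian cover, Galois
closure, discriminant.}
\subjclass[2020]{32S25, 14E20}

\title{A universal abelian cover from the roots of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stevens wrote down a Gorenstein surface singularity in $\C^6$ which
has integral homology sphere link and is the universal abelian cover
of a double point, without being a complete intersection. We show
that it parametrises the ordered roots of one cubic polynomial. This
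gives a short proof of his result, in which every computation is done
by hand.
\end{abstract}
\maketitle

A normal surface singularity whose link has finite first homology
group has a largest abelian cover unramified outside the singular
point, its universal abelian cover. Neumann and Wahl expected this
cover to be a complete intersection for every
$\mathbb Q$-Gorenstein singularity \cite{nw}. This was disproved by
Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{lmn}, and
Stevens then found equations for counterexamples \cite{st}. We give a
simpler proof of his main result, the proposition in the introduction
of \cite{st}.

\begin{propstar}[Stevens]
Let $X\subset(\C^6,0)$ be defined by the $2\times2$ minors of
\[
M=\begin{pmatrix} u & y-z & 8s^2-9y-9z & w \\ 5s^2-9y-9z & v & w &
u^2-46s^3+54ys+54zs+us^2
\end{pmatrix}
\]
together with
\begin{align*}
P_1&=8u^2s+(8s^2-9y-9z)(4s^2-9y-9z)+27(y-z)^2\;,\\
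P_2&=8(5s^2-9y-9z)us+w(4s^2-9y-9z)+27(y-z)v\;,\\
P_3&=8(5s^2-9y-9z)^2s+(u^2-46s^3+54ys+54zs+us^2)(4s^2-9y-9z)+27v^2\;.
\end{align*}
Let $Y\subset(\C^3,0)$ be the double point $27t^2+f(s,u)=0$, where
\[
f=(4s^3+u^2)^3+2u^5s^2-20u^3s^5-4us^8+u^4s^4\;.
\]
Then $X$ is a normal Gorenstein surface singularity and not a
complete intersection. Its link is an integral homology sphere, and
its minimal resolution has a single exceptional curve, which is
rational with three ordinary cusps and has self-intersection $-1$.

Moreover, $X$ is the universal abelian cover of $Y$. The germ $f$ is
irreducible, with Puiseux pairs $(3,2)$ and $(10,3)$. The first
homology group of the link of $Y$ is $\Z_3$, and the minimal good
resolution of $Y$ has the following graph, all curves being rational.
\[
\unitlength=28pt
\begin{picture}(5,2)(-1.7,-1)
\put(0,0){\circle*{0.22}}     \put(1.6,0){\circle*{0.22}}
\put(-.8,.8){\circle*{0.22}}  \put(-.8,-.8){\circle*{0.22}}
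\put(2.4,.8){\circle*{0.22}}  \put(2.4,-.8){\circle*{0.22}}
\put(0,0){\line(1,0){1.6}}
\put(0,0){\line(-1,1){.8}}    \put(0,0){\line(-1,-1){.8}}
\put(1.6,0){\line(1,1){.8}}   \put(1.6,0){\line(1,-1){.8}}
\put(.15,.2){\makebox(0,0)[b]{$\scriptstyle -1$}}
\put(1.4,.2){\makebox(0,0)[b]{$\scriptstyle -7$}}
\put(-1,.8){\makebox(0,0)[r]{$\scriptstyle -2$}}
\put(-1,-.8){\makebox(0,0)[r]{$\scriptstyle -3$}}
\put(2.6,.8){\makebox(0,0)[l]{$\scriptstyle -3$}}
\put(2.6,-.8){\makebox(0,0)[l]{$\scriptstyle -3$}}
\end{picture}
\]
\end{propstar}

Stevens' argument \cite[4.2 and 6.3]{st}, the only earlier one known
to us, starts from the three-cuspidal plane quartic $C$. Using contact
curves he finds a fourth root $L$ of its canonical bundle and computes
generators and relations of $\bigoplus H^0(C,nL)$. He deforms this
non-isolated singularity in rolling factors format, resolves the
result by a weighted blow-up, and computes the invariants of a
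$\Z_3$-action and the relation between them.

We replace these steps by one observation. The points of $X$ are the
orderings of the roots of
\begin{equation}\label{cubic}
F(\la)=u\la^3+3s^2\la^2+6su\la-d\;,\qquad d=u^2-16s^3+us^2\;,
\end{equation}
and $-27f$ is the discriminant of $F$. So $X\to Y\to\C^2$ is the
familiar tower in the solution of a cubic equation: a square root,
followed by a cyclic extension of degree three. The Gorenstein
property is seen in an algebra of dimension six. Both resolutions
come from the three blow-ups of the plane which resolve an ordinary
cusp.

The general theory of such towers is well known. Triple covers were
described by Miranda \cite{mi}, and through their Galois closures by
Tokunaga \cite{to}; for equations of $S_3$-covers see Easton \cite{ea}
and Dias \cite{di}. The freeness in Proposition~\ref{gor}, with the
same basis, is the one found by Bhargava and Satriano for the
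$S_3$-closure of a cubic ring \cite{bs}. Stevens already uses the
permutations of the three cusps, and a skew invariant as coordinate
on the quotient. What we add is the cubic \eqref{cubic} and the
resulting proof, which depends on none of these papers.

The first section rewrites the equations, and the second resolves the
double point. In the third section we identify the cover and lift the
resolution to it. Propositions \ref{gor} to \ref{res} together give
the statement above. We end with some remarks.

\section{The equations}

We put
\begin{align*}
a_1&=5s^2-9y-9z\;, & a_2&=9y-4s^2\;, & a_3&=9z-4s^2\;,\\
b_1&=w+6su\;, & b_2&=-\tfrac12(w+9v)\;, & b_3&=-\tfrac12(w-9v)\;.
\end{align*}
Then $s,u,a_1,a_2,b_1,b_2$ are coordinates on $\C^6$, and
\begin{equation}\label{trace}
a_1+a_2+a_3=-3s^2\;,\qquad b_1+b_2+b_3=6su\;.
\end{equation}

\begin{propo}\label{sym}
The ideal of $X$ is given by the nine equations
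\begin{equation}\label{nine}
a_ia_j=ub_k\;,\qquad b_ib_j=da_k\;,\qquad a_kb_k=ud\;,
\qquad \{i,j,k\}=\{1,2,3\}\;.
\end{equation}
In particular, $S_3$ acts on $X$ by permuting the indices.
\end{propo}

\begin{proof}
Let $N_1,\dots,N_4$ be the columns of
\[
N=\begin{pmatrix} u&a_2&a_3&b_1\\ a_1&b_3&b_2&d\end{pmatrix}\;.
\]
The columns of $M$ are $N_1$, $\frac19(N_2-N_3)$, $-(N_2+N_3)$ and
$N_4-6sN_1$. So the minors of $M$ generate the same ideal as those of
$N$, which are
\[
ub_3-a_1a_2,\quad ub_2-a_1a_3,\quad ud-a_1b_1,\quad
a_2b_2-a_3b_3,\quad da_2-b_1b_3,\quad da_3-b_1b_2\;.
\]
Substituting these columns and $3(4s^2-9y-9z)=4a_1+a_2+a_3$ in the
$P_i$ gives
\begin{align*}
3P_1&=4u(b_1+b_2+b_3)-4(a_1a_2+a_1a_3+a_2a_3)\;,\\
3P_2&=4a_1b_1-2a_2b_2-2a_3b_3\;,\\
3P_3&=4(da_1-b_2b_3)+\bigl[(a_2+a_3)(d-6sa_1)+w^2\bigr]\;.
\end{align*}
The square bracket is, up to sign, the minor formed by the last two
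columns of $M$. Modulo the minors, the $\frac34P_i$ are therefore
$ub_1-a_2a_3$, $a_1b_1-a_2b_2$ and $da_1-b_2b_3$.
\end{proof}

For $u\neq0$ write $a_i=u\la_i$. The equations \eqref{nine} then amount
to $b_k=u\la_i\la_j$ and $d=u\la_1\la_2\la_3$. In view of
\eqref{trace}, the solutions over $(s,u)$ correspond exactly to the
triples $(\la_1,\la_2,\la_3)$ with
\begin{equation}\label{roots}
F(\la)=u(\la-\la_1)(\la-\la_2)(\la-\la_3)\;.
\end{equation}
All these solutions tend to the origin as $(s,u)\to0$, because the
elementary symmetric functions of the $a_i$ are $-3s^2$, $6su^2$,
$u^2d$, and those of the $b_i$ are $6su$, $-3s^2d$, $ud^2$.

The usual formula for the discriminant of a cubic gives, with
$d=u^2-16s^3+\vp$,
\begin{equation}\label{disc}
\begin{split}
-\tfrac1{27}\disc F
 &=u^2d^2+(12u^2s^3-4s^6)d+32u^4s^3-12u^2s^6\\
 &=(4s^3+u^2)^3+(2u^4-20u^2s^3-4s^6)\vp+u^2\vp^2\;.
\end{split}
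\end{equation}
As $\vp=us^2$, this is $f$. So $X$ has six distinct points over each
small $(s,u)$ with $uf\neq0$, and $S_3$ permutes them simply
transitively.

\begin{propo}\label{gor}
The local ring $\OO_X$ is reduced and Gorenstein, and free of rank
six over $\C\{s,u\}$. It is not a complete intersection.
\end{propo}

\begin{proof}
By \eqref{trace} and \eqref{nine}, the ring $\OO_X/(s,u)$ is the
quotient of $\C\{a_1,a_2,b_1,b_2\}$ by
\begin{equation}\label{fibre}
(a_1,a_2)^2+(b_1,b_2)^2+(a_1b_1,\;a_2b_2,\;a_1b_2+a_2b_1)\;.
\end{equation}
It has the basis $1,a_1,a_2,b_1,b_2,a_1b_2$. Since $a_2b_1=-a_1b_2$,
multiplication is a nondegenerate pairing on the linear forms, so the
socle is spanned by $a_1b_2$.

By the Weierstra\ss\ finiteness theorem these six monomials generate
$\OO_X$ over $\C\{s,u\}$. They therefore span the ring of functions
on each nearby fibre of $X\to\C^2$. Where $uf\neq0$ the fibre has six
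points, so it is reduced and the monomials are a basis. Now suppose
that a $\C\{s,u\}$-linear combination of them is zero, or merely
nilpotent. Its coefficients vanish where $uf\neq0$, hence identically.
Thus $\OO_X$ is free and reduced. In particular $s,u$ is a regular
sequence, and as the quotient has one-dimensional socle, $\OO_X$ is
Gorenstein.

The ideal \eqref{fibre} needs nine generators, so the ideal of $X$
does too, whereas $X$ has codimension four.
\end{proof}

\section{The double point}

We recall how to find the homology of a link (cf.\ \cite{mu}). Suppose
that the exceptional divisor $E$ of a resolution is a tree of
rational, locally irreducible curves $E_i$. Let $U$ be a regular
neighbourhood of $E$, so that $\partial U$ is the link. Then
$H_1(U)=H_1(E)=0$. By the exact sequence of the pair $(U,\partial U)$
and Lefschetz duality, $H_1(\partial U,\Z)$ is generated by the
meridians $\mu_i$ of the $E_i$, with defining relations
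\begin{equation}\label{merid}
\textstyle\sum_j (E_i\cdot E_j)\,\mu_j=0\qquad\mbox{for all } i\;.
\end{equation}

\begin{propo}\label{double}
The germ $f$ is irreducible, with Puiseux pairs $(3,2)$ and $(10,3)$.
The double point $Y$ is normal and has a resolution $\wt Y$ with three
exceptional curves: a rational curve $E_0$ with one ordinary cusp and
$E_0^2=-1$, and two disjoint smooth rational $(-3)$-curves $E_1$,
$E_2$ with $E_0\cdot E_1=E_0\cdot E_2=1$. The graph of the minimal good
resolution is the one in the introduction. The link has first
homology group $\Z_3$, in which $\mu_0=0$, while $\mu_1$ and $\mu_2$
are generators.
\end{propo}

\begin{proof}
Let $S\to\C^2$ be the embedded resolution of the cusp $4s^3+u^2=0$ by
three blow-ups. The exceptional divisor is a chain $D_1,D_0,D_2$ with
the following data; the orders of $f$ are read off from its monomials.
\[
\begin{array}{l|ccc}
 & D_1 & D_0 & D_2\\ \hline
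\mbox{self-intersection} & -3 & -1 & -2\\
\mbox{orders of } (s,u) & (1,1) & (2,3) & (1,2)\\
\mbox{order of } f & 6 & 18 & 9
\end{array}
\]
In the chart $s=x\rho^2$, $u=x\rho^3$, where $D_1$ is $x=0$ and $D_0$
is $\rho=0$, we have
\[
f=x^6\rho^{18}g\;,\qquad
g=(4x+1)^3+(2x-20x^2-4x^3)\rho+x^2\rho^2\;.
\]
At the point $p\colon (x,\rho)=(-\frac14,0)$ the coefficient of $\rho$
equals $-\frac{27}{16}$. So $g=0$ defines a smooth curve germ $B$ at
$p$, on which $4x+1$ is a local parameter and $\rho$ has order 3. We
can then choose a local parameter $\tau$ on $B$ with $s=\tau^6$, and
from $u^2=s^3/x$ we get
\[
s=\tau^6\;,\qquad u=c\tau^9+c'\tau^{10}+\cdots\;,\qquad cc'\neq0\;.
\]
This is a branch of $f=0$ of multiplicity 6, with Puiseux pairs $(3,2)$
and $(10,3)$. As $f$ itself has multiplicity 6, it is irreducible, and
$B$ is its whole strict transform. Hence $Y$ is an isolated
hypersurface singularity, and so is normal.

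The normalisation of $Y\times_{\C^2}S$ is the double cover of $S$
branched along the curves on which $f$ has odd order, that is, along
$B$ and $D_2$. These are smooth and disjoint, so the cover is smooth
and resolves $Y$. The curve $D_1$ misses the branch locus and splits
into two $(-3)$-curves $E_1$, $E_2$. Over $D_2$ lies a $(-1)$-curve.
Over $D_0$ lies a curve $E_0$ of self-intersection $-2$, which has
intersection number 1 with each of these three. As a double cover of
$D_0$ it is simply branched at $D_0\cap D_2$, has the local form
$\eta^2=(4x+1)^3$ at $p$, and is unramified elsewhere. So $E_0$ is
irreducible and rational, with one ordinary cusp. Contracting the
$(-1)$-curve gives $\wt Y$.

Three more blow-ups, in points of multiplicity $2$, $1$, $1$, resolve
the cusp of $E_0$. They lower its self-intersection to $-7$ and attach
it to the middle curve of a chain $-3,-1,-2$. This is the required
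graph. Finally, on $\wt Y$ the relations \eqref{merid} read
\[
\mu_0=\mu_1+\mu_2=3\mu_1=3\mu_2\;,
\]
which is equivalent to $\mu_2=2\mu_1$ and $\mu_0=3\mu_1=0$.
\end{proof}

\section{The cover}

Let $\Z_3\subset S_3$ be the group of cyclic permutations.

\begin{propo}\label{cover}
The singularity $X$ is normal, $X/\Z_3\cong Y$, and $X\to Y$ is the
universal abelian cover.
\end{propo}

\begin{proof}
The function
\[
\delta=\det\begin{pmatrix}1&1&1\\ a_1&a_2&a_3\\ b_1&b_2&b_3
\end{pmatrix}
\]
is invariant under $\Z_3$ and changes sign under transpositions. For
$u\neq0$ it equals $u^2(\la_1-\la_2)(\la_2-\la_3)(\la_3-\la_1)$, so
$\delta^2=\disc F=-27f$ by \eqref{roots} and \eqref{disc}. By
Proposition~\ref{gor} this identity holds in $\OO_X$. Thus
$t=\delta/27$ defines a finite map $X/\Z_3\to Y$. It is an isomorphism
over the set $uf\neq0$, whose preimage is dense in the reduced space
$X/\Z_3$. As $Y$ is normal, the map is an isomorphism.

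At a fixed point of $\Z_3$ we have $a_i=-s^2$ and $b_i=2su$, and
\eqref{nine} becomes
\[
s^4=2su^2\;,\qquad 4s^2u^2=-ds^2\;,\qquad -2s^3u=ud\;.
\]
If $s=0$, then $u^3=0$ and the point is the origin. Otherwise
$u^2=\frac12s^3$ and $d=-2s^3$. The definition of $d$ then gives
$u=\frac{27}2s$, so $s=\frac{729}2$. Hence on a small representative
the action is free outside the origin.

It follows that $X\setminus\{0\}\to Y\setminus\{0\}$ is an unramified
$\Z_3$-cover. So the Cohen--Macaulay surface $X$ has an isolated
singularity and is normal by Serre's criterion. In particular
$X\setminus\{0\}$ is connected. The cover therefore corresponds to a
surjection from the first homology group of the link of $Y$ onto
$\Z_3$, and by Proposition~\ref{double} this is an isomorphism.
\end{proof}

\begin{propo}\label{res}
On the minimal resolution of $X$ the exceptional divisor is a rational
curve with three ordinary cusps and self-intersection $-1$. The link
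of $X$ is an integral homology sphere.
\end{propo}

\begin{proof}
Extend the cover of $Y\setminus\{0\}$ to a normal triple cover
$\pi\colon X'\to\wt Y$. Then $X'$ is a modification of $X$. The cover
is abelian, so near each point it is determined by the meridians of
the exceptional curves through that point. As $\mu_0=0$, the map $\pi$
is unramified outside $E_1\cup E_2$, in particular at the cusp of
$E_0$. Along the smooth disjoint curves $E_1$ and $E_2$ it is given by
the cube root of a local equation. Hence $X'$ is smooth.

For $i=1,2$ write $\pi^*E_i=3G_i$, and put $C=\pi^*E_0$. The $G_i$ are
disjoint smooth rational curves. Since $\pi^*$ multiplies intersection
numbers by 3,
\[
G_i^2=-1\;,\qquad C\cdot G_i=1\;,\qquad C^2=-3\;.
\]
The triple cover $C\to E_0$ is totally ramified over two smooth points
and unramified elsewhere. So $C$ is irreducible, rational by the
Hurwitz formula, and its singularities are the three ordinary cusps
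over the cusp of $E_0$. Contracting $G_1$ and $G_2$ maps $C$
isomorphically onto a curve of self-intersection $-1$. This curve is
singular, so we have reached the minimal resolution. By \eqref{merid}
the first homology group of the link vanishes.
\end{proof}

\section{Discussion}

With $u$, $a_i$, $b_i$, $d$ as independent variables, the equations
\eqref{nine} define the cone over the Segre embedding of
$\P^1\times\P^1\times\P^1$. Multiplication of three linear forms maps
this cone onto the space of binary cubics, and $X$ is the pullback of
that map by $F$. The matrix $M$ singles out one of the three factors,
which is why the symmetry is hidden in the rolling factors format.

The singularity $X$ is the first member of a series in
\cite[4.2]{st}, in which $us^2$ is replaced by other monomials $\vp$.
Our first section applies unchanged to any $\vp(s,u)$ of order greater
than 6 for the weights $(2,3)$, with $f$ given by \eqref{disc}. The
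further examples of Stevens, such as those from quartics with an
$E_6$- or $A_6$-singularity, are not treated here.

\end{document}
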